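# A short proof of the exploration-bias bounds of Jiao, Han and Weissman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Han and Weissman bounded the bias of a measurement selected adaptively from $n$ candidates, assuming either exponential moments or a finite $\beta$-th moment. We prove both of their main theorems in full using only Hölder's inequality and $e^u\ge 1+u$. Their heavy-tail theorem takes one line for each of its three assertions. Its original proof maximizes a divergence over all joint laws. We avoid that problem by applying Hölder's inequality to the selection indicators themselves, which also gives a stronger bound valid for every $\beta>1$. As a complement, we determine the optimal constants.

## 1. The theorems

Let $\phi=(\phi_1,\dots,\phi_n)$ be integrable random variables with means $\mu_i$, and let $T\in\{1,\dots,n\}$ be a random index. The joint law of $(T,\phi)$ is arbitrary. Write
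$$
X_i=\phi_i-\mu_i,\qquad \mathbf 1_i=\mathbf 1\{T=i\},\qquad p_i=\mathbb P(T=i).
$$
The *exploration bias* is $\Delta=\mathbb E[\phi_T-\mu_T]=\mathbb E X_T$.

Put $L_i=\mathbb P(T=i\mid\phi)/p_i$, with $L_i=1$ if $p_i=0$. Each $L_i$ is bounded and nonnegative, and has mean $1$. It is the density of $P_{T,\phi}$ with respect to $P_T\otimes P_\phi$ at the point $(i,\phi)$. So, by definition, the mutual information and the dependence measure introduced in [1] are
$$
I=I(T;\phi)=\sum_i p_i\,\mathbb E[L_i\ln L_i],\qquad
I_\alpha=I_\alpha(T;\phi)=\sum_i p_i\,\mathbb E|L_i-1|^\alpha .
$$

The two main results of [1] are as follows.

**Theorem A** ([1, Theorem 2]). *Suppose $\ln\mathbb E e^{\lambda X_i}\le\psi_i(\lambda)<\infty$ for $0\le\lambda<b_i$, where $0<b_i\le\infty$. Let $b=\min_i b_i$ and $\bar\psi=\sum_i p_i\psi_i$. Then*
$$
\Delta\le(\bar\psi^*)^{-1}(I),
$$
*where $\bar\psi^*(t)=\sup_{0\le\lambda<b}(\lambda t-\bar\psi(\lambda))$ and $(\bar\psi^*)^{-1}(y)=\inf\{t\ge0:\bar\psi^*(t)>y\}$.*

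The original also assumes that $\psi_i$ is convex with $\psi_i(0)=\psi_i'(0)=0$. We do not need this.

**Theorem B** ([1, Theorem 3]). *Let $1<\beta\le\infty$ and $1/\alpha+1/\beta=1$. Suppose $\|X_i\|_\beta\le\sigma_i$ for each $i$. Then*
$$
|\Delta|\le\|\sigma_T\|_\beta\, I_\alpha^{1/\alpha}. \tag{1}
$$
*If $\beta=2$, then*
$$
|\Delta|\le\|\sigma_T\|_2\sqrt{n-1}. \tag{2}
$$
*If $2<\beta\le\infty$, then*
$$
|\Delta|\le\|\sigma_T\|_\beta(1+n^{\alpha-1})^{1/\alpha}\le 2^{1/\alpha}\|\sigma_T\|_\beta\, n^{1/\beta}. \tag{3}
$$

Here $\sigma_T$ is the random variable equal to $\sigma_i$ on $\{T=i\}$.

## 2. Previous proofs and what is new

**The original proofs.** Theorem A extends the sub-Gaussian bound of Russo and Zou [2]. Its proof in [1] uses the Donsker–Varadhan formula, the data processing inequality, and an inversion lemma for convex conjugates [3, Lemma 2.4].

Most of the work in [1] goes into Theorem B. The proof of (1) uses Hölder's inequality, data processing, a separate case for $\beta=\infty$, and an optimized Young inequality. Then (2) and (3) are deduced from (1) by maximizing $I_\alpha$ over all joint laws [1, Lemma 1]. That lemma occupies the appendix and has three steps:

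1. a reduction to discrete variables by a Gel'fand–Yaglom–Perez theorem for $f$-divergences;
2. a convexity argument reducing to deterministic selection;
3. a second-derivative and tangent-line analysis of the function $t^{2-\alpha}(1-t)^\alpha-t^2$, which is not concave in general.

**Later work.** The closest argument I know is in the same authors' sequel [4]. It subtracts free constants from the conditional selection probabilities and then applies Hölder's inequality, data processing and convexity. Its bounds are stated for a common scale $\sigma=\max_i\sigma_i$. This can be arbitrarily larger than $\|\sigma_T\|_\beta$, so they do not imply Theorem B. Shin, Ramdas and Rinaldo [5], who keep unequal scales, quote [1, Lemma 1] for the dependence on $n$.

Short change-of-measure arguments for bounds of type (1) appear in [6, 7]. Exponential inequalities and Young's inequality are established tools for mutual-information bounds [8, 9]. These arguments end with a divergence, which would still have to be bounded to reach (2) and (3).

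**What is new.** The main contribution is a proof of all of Theorem B in which no divergence is ever estimated. All three steps of the appendix disappear, as do data processing, the optimization and the case split. In place of (3), the proof gives the stronger inequality
$$
|\Delta|\le\|\sigma_T\|_\alpha\,n^{1/\beta}\qquad\text{for every }1<\beta\le\infty. \tag{4}
$$
This also explains the restriction to $\beta\ge2$, which [1] notes as a shortcoming. The natural scale is $\|\sigma_T\|_\alpha$, and $\beta\ge2$ is the condition $\alpha\le\beta$ that lets us replace it by $\|\sigma_T\|_\beta$. To my knowledge, (4) and the optimal constants for unequal scales in Section 4.1 have not been stated before.

For Theorem A the gain is smaller, because the known proof was already short. We replace its three cited results by one scalar inequality. That inequality is the classical one underlying the Donsker–Varadhan formula, and I claim no novelty for it.

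## 3. The proof

Start from $X_T=\sum_iX_i\mathbf 1_i$. Since $X_i$ is centered, subtracting a constant from $\mathbf 1_i$ does not change $\mathbb E[X_i\mathbf 1_i]$. Since $X_i$ is a function of $\phi$, neither does replacing $\mathbf 1_i$ by $\mathbb E[\mathbf 1_i\mid\phi]=p_iL_i$. Hence
$$
\Delta=\sum_i p_i\,\mathbb E[X_i(L_i-1)]
=\sum_i\mathbb E[X_i(\mathbf 1_i-p_i)]
=\sum_i\mathbb E[X_i\mathbf 1_i]. \tag{5}
$$

**Proof of Theorem B.** In each of the three expressions in (5), apply Hölder's inequality first to the expectations and then to the sum. For the middle expression take $\alpha=\beta=2$. This gives
$$
\begin{aligned}
|\Delta|&\le\sum_i p_i\,\sigma_i\,\|L_i-1\|_\alpha
&&\le\ \|\sigma_T\|_\beta\Big(\sum_i p_i\|L_i-1\|_\alpha^\alpha\Big)^{1/\alpha}
&&=\ \|\sigma_T\|_\beta\,I_\alpha^{1/\alpha},\\
|\Delta|&\le\sum_i\sigma_i\sqrt{p_i(1-p_i)}
&&\le\ \Big(\sum_i p_i\sigma_i^2\Big)^{1/2}\Big(\sum_i(1-p_i)\Big)^{1/2}
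&&=\ \|\sigma_T\|_2\sqrt{n-1},\\
|\Delta|&\le\sum_i\sigma_i\,p_i^{1/\alpha}
&&\le\ \Big(\sum_i p_i\sigma_i^\alpha\Big)^{1/\alpha}n^{1/\beta}
&&=\ \|\sigma_T\|_\alpha\,n^{1/\beta}.
\end{aligned}
$$
These are (1), (2) and (4). For $\beta>2$, (4) implies (3), because $\|\sigma_T\|_\alpha\le\|\sigma_T\|_\beta$ and $n^{\alpha/\beta}=n^{\alpha-1}<1+n^{\alpha-1}\le2n^{\alpha-1}$. ∎

**Proof of Theorem A.** For $\ell\ge0$ and real $y$,
$$
\ell y\le\ell\ln\ell-\ell+e^y.
$$
This is $1+u\le e^u$ at $u=y-\ln\ell$, and it is trivial for $\ell=0$. Put $\ell=L_i$ and $y=\lambda X_i-\psi_i(\lambda)$, where $0\le\lambda<b$. Since $\mathbb E\ell=1$ and $\mathbb Ee^y\le1$, taking expectations gives
$$
\lambda\,\mathbb E[X_iL_i]-\psi_i(\lambda)\le\mathbb E[L_i\ln L_i].
$$
Multiply by $p_i$ and sum. By (5), $\lambda\Delta-\bar\psi(\lambda)\le I$ for every such $\lambda$, that is, $\bar\psi^*(\Delta)\le I$. As $\bar\psi^*$ is nondecreasing, every $t$ with $\bar\psi^*(t)>I$ exceeds $\Delta$. Hence $\Delta\le(\bar\psi^*)^{-1}(I)$. ∎

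## 4. Complements

Both theorems are now proved, and nothing below is needed for them. We show that the same argument gives the best constants, and we recover the other two general results of [1]. Throughout, $q_i=1-p_i$.

### 4.1 Optimal constants

**Proposition 1.** *Let $n\ge2$ and $1<\beta<\infty$. The least $C$ such that $|\Delta|\le C\|\sigma_T\|_\alpha$ always holds under the hypothesis of Theorem B is given by*
$$
C^\beta=\begin{cases}n-1,&1<\beta\le2,\\[4pt] \dfrac{n}{1+(n-1)^{1-\beta}},&2\le\beta<\infty.\end{cases}
$$
*With $\|\sigma_T\|_\beta$ in place of $\|\sigma_T\|_\alpha$, the least constant is the same for $\beta\ge2$, and no finite constant exists for $\beta<2$.*

The optimal centering used below is from [4]. The sum $\sum_i\sigma_i\sqrt{p_iq_i}$ is familiar from the marginal moment model of discrete choice [10]. Sharp moment bounds for the expected maximum of a dependent sample go back to Arnold [11], and I claim no novelty for the case of equal scales.

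*Proof.* Put $r=\beta-1$, $c_i=p_i^r/(p_i^r+q_i^r)$ and $W_i=\mathbf 1_i-c_i$. Since $r(\alpha-1)=1$,
$$
p_i(1-c_i)^{\alpha-1}=q_ic_i^{\alpha-1}. \tag{6}
$$
Therefore $\mathbb E|W_i|^\alpha=p_i(1-c_i)^\alpha+q_ic_i^\alpha=p_i(1-c_i)^{\alpha-1}$. Applying Hölder's inequality twice to $\Delta=\sum_i\mathbb E[X_iW_i]$ gives
$$
|\Delta|\le\sum_i\sigma_i\,p_i^{1/\alpha}(1-c_i)^{1/\beta}\le\|\sigma_T\|_\alpha\Big(n-\sum_ic_i\Big)^{1/\beta}. \tag{7}
$$

Equality is attainable whenever all $p_i>0$. Take $\sigma_i=((1-c_i)/p_i)^{1/\alpha}$, and let $X_i$ be the positive multiple of $\operatorname{sgn}(W_i)|W_i|^{\alpha-1}$ whose $\beta$-norm is $\sigma_i$. This variable is centered by (6), and both Hölder steps are equalities.

It remains to find the infimum of $\sum_ic_i$. Let
$$
K=\max\{1,(n-1)^{r-1}\},\qquad a_i=\frac{p_i^r}{\sum_jp_j^r}.
$$
We have $q_i^r\le K\sum_{j\ne i}p_j^r$, by subadditivity of $x^r$ if $r\le1$ and by convexity if $r\ge1$. The function $a\mapsto a/(a+K(1-a))$ is convex on $[0,1]$, and $\sum_i a_i=1$. Hence
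$$
\sum_ic_i\ge\sum_i\frac{a_i}{a_i+K(1-a_i)}\ge\frac{n}{1+K(n-1)}.
$$
For $r\le1$ this lower bound is $1$, and it is approached as $p\to(1,0,\dots,0)$. For $r\ge1$ it is $n/(1+(n-1)^r)$, and it is attained at uniform $p$. Substituting in (7) gives $C$.

For $\beta\ge2$ we have $\|\sigma_T\|_\alpha\le\|\sigma_T\|_\beta$. Equality holds in the uniform extremal example, where all $\sigma_i$ coincide. So the constant is unchanged.

For $\beta<2$, take $X_1=\mathbf 1_1-p_1$ and $\sigma_1=(2p_1)^{1/\beta}$, with $X_i=0$ and $\sigma_i=0$ for $i>1$. This is admissible because $\mathbb E|X_1|^\beta\le\mathbb E|X_1|\le2p_1$. Then
$$
\frac{\Delta}{\|\sigma_T\|_\beta}=\frac{p_1(1-p_1)}{(2p_1^2)^{1/\beta}}\longrightarrow\infty\qquad(p_1\to0).\qquad∎
$$

### 4.2 The maximum of $I_\alpha$

We bypassed [1, Lemma 1], but it is of independent interest. Its discretization step is unnecessary, and its calculus can be replaced by one use of the AM–GM inequality. We keep the convexity step of [1].

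**Proposition 2** ([1, Lemma 1]). *For any random element $Y$ and $1\le\alpha<\infty$,*
$$
I_\alpha(T;Y)\le\sum_{i:\,p_i>0}\big(p_iq_i+p_i^{2-\alpha}q_i^\alpha\big), \tag{8}
$$
*with equality if and only if $T$ is almost surely a function of $Y$. For $\alpha\le2$, the right side is at most $\frac{n-1}{n}\big(1+(n-1)^{\alpha-1}\big)<1+n^{\alpha-1}$.*

*Proof.* The case of constant $T$ is trivial, and the final bounds are nondecreasing in $n$. So we may assume $n\ge2$ and all $p_i>0$.

With $w_i=\mathbb P(T=i\mid Y)$, we have $I_\alpha(T;Y)=\sum_ip_i^{1-\alpha}\mathbb E|w_i-p_i|^\alpha$. The function $w\mapsto|w-p_i|^\alpha$ is convex and not affine on $[0,1]$. Hence
$$
|w_i-p_i|^\alpha\le w_iq_i^\alpha+(1-w_i)p_i^\alpha,
$$
with equality exactly when $w_i\in\{0,1\}$. Taking expectations gives (8) and its equality case.

Now let $\theta=\alpha-1\in[0,1]$, $m=n-1$ and $s=\sum_ip_iq_i$. Then $s=1-\sum_ip_i^2\le m/n$ and $\sum_iq_i^2=m-s$. The weighted AM–GM inequality gives
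$$
p_i^{1-\theta}(q_i/m)^\theta\le(1-\theta)p_i+\theta q_i/m.
$$
Multiplying by $m^\theta q_i$ and summing shows that the right side of (8) is at most
$$
s+(1-\theta)m^\theta s+\theta m^{\theta-1}(m-s).
$$
This is nondecreasing in $s$, since $\theta m^{\theta-1}\le1$. At $s=m/n$ it equals $\frac mn(1+m^\theta)$. ∎

If $T$ is uniform and a function of $\phi$, and $\alpha<2$ is fixed, then (8) gives $I_\alpha=n^{\alpha-1}+1-o(1)$ as $n\to\infty$. So the original route, through (1) and the maximum of $I_\alpha$, cannot reach (4) even for equal scales.

### 4.3 Orlicz norms

Let $\Psi$ be an Orlicz function with conjugate $\Psi^*(v)=\sup_{u\ge0}(uv-\Psi(u))$. Suppose each $X_i$ has Luxemburg norm at most $\sigma$, so that $\mathbb E\Psi(|X_i|/s)\le1$ for all $s>\sigma$. Apply $uv\le\Psi(u)+\Psi^*(v)$ to the first expression in (5), with $u=|X_i|/s$ and $v=t|L_i-1|$. Letting $s\downarrow\sigma$ gives
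$$
|\Delta|\le\sigma\,\inf_{t>0}\frac1t\Big(1+\sum_ip_i\,\mathbb E\,\Psi^*(t|L_i-1|)\Big),
$$
which is [1, Theorem 4].
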